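\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cD{\mathcal D}
\def\cI{\mathcal I}\def\cJ{\mathcal J}\def\cP{\mathcal P}
\def\cQ{\mathcal Q}\def\cS{\mathcal S}\def\cT{\mathcal T}
\def\sL{\mathscr L}\def\sN{\mathscr N^{(c)}}
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\R{\mathbb R}
\def\eps{\varepsilon}\def\e{\mathbf e}
\def\fl#1{\left\lfloor#1\right\rfloor}
\def\le{\leqslant}\def\ge{\geqslant}

\title{\bf Carmichael numbers in Piatetski-Shapiro sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $\fl{n^c}$ is a Carmichael number for $x^{1-o(1)}$ integers
$n\le x$. This holds for every $c\in(1,\tfrac{1669}{1389})$, a longer range
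than is known for prime values, and also for almost every $c>1$. We further
construct infinitely many Carmichael numbers whose prime factors all have the
form $\fl{n^c}$, for every $c\in(1,\tfrac{14}{13})$ and for almost every
$c\in(1,2)$. The proofs use the recent theorems of OpenAI on smooth shifted
primes and on zeros of Dirichlet $L$-functions.
\end{abstract}

\section{Introduction}

We write $\fl t$ for the greatest integer not exceeding $t$. For a
non-integer $c>1$, the \emph{Piatetski-Shapiro sequence} with exponent $c$ is
$$
\sN=\big\{\fl{n^c}:n\in\N\big\}.
$$
It has only about $X^{1/c}$ members up to $X$, yet these are expected to have
the multiplicative properties of random integers. Piatetski-Shapiro~\cite{PS}
found infinitely many primes in $\sN$ when $c<\frac{12}{11}$, and Rivat and
Wu~\cite{RW} did so for $c<\frac{243}{205}=1.1853\cdots$. Results on primes
for almost all $c$ are due to Leitmann and Wolke~\cite{LW} and to
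Deshouillers~\cite{Des}.

This paper is about \emph{Carmichael numbers}, the composite $N$ that satisfy
$a^N\equiv a\pmod N$ for all integers $a$. Alford, Granville and
Pomerance~\cite{AGP} proved that there are infinitely many. They have since
been found in arithmetic progressions~\cite{Wri,Lar2} and in short
intervals~\cite{Lar1}, and the conjecture of Erd\H os~\cite{Erd} that there
are $x^{1-o(1)}$ of them up to $x$ has very recently been proved
(see~\cite{Count} and the references there). Baker, Banks, Br\"udern,
Shparlinski and Weingartner~\cite{BBBSW} constructed Carmichael numbers whose
\emph{prime factors} lie in $\sN$. As far as we know, it has not been shown
for any $c>1$ that $\sN$ itself contains infinitely many Carmichael numbers.
We prove that the conjecture of Erd\H os holds along these sequences.

\begin{theorem}\label{thm:values}
For fixed $c\in(1,\tfrac{1669}{1389})$ we have
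\begin{equation}\label{eq:main}
\#\big\{n\le x:\fl{n^c}\text{\rm~is a Carmichael number}\big\}=x^{1-o(1)}
\qquad(x\to\infty).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:metric}
The relation~\eqref{eq:main} holds for almost every $c>1$. Moreover, the
exceptional exponents in any bounded interval form a set of Hausdorff
dimension less than one.
\end{theorem}

\noindent Both theorems are proved in \S\ref{sec:values}.

Since $\frac{1669}{1389}=1.2015\cdots$, Theorem~\ref{thm:values} applies to
sequences that are not known to contain infinitely many primes. Its range is a
little longer than the range $c<\frac{24979}{20803}$ obtained for smooth
values in~\cite[Theorem~6]{BBBSW}, but that small gain is due only to a newer
exponent pair.

We next return to the problem studied in~\cite{BBBSW}, where Carmichael
numbers with all prime factors in $\sN$ are obtained for
$c<\frac{147}{145}=1.0137\cdots$. The limit of that argument, given the best
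possible information on smooth shifted primes, is $\frac{57}{56}$. The longest
range we have seen stated is $c<\frac{19137}{18746}=1.0208\cdots$, due to Li,
Qi and Zhang~\cite{LQZ}. In \S\ref{sec:factors} we prove the following.

\begin{theorem}\label{thm:factors}
For every $c\in(1,\tfrac{14}{13})$, and for almost every $c\in(1,2)$,
infinitely many Carmichael numbers have all of their prime factors in $\sN$.
\end{theorem}

A set with $x^{1-o(1)}$ elements up to $x$ may avoid $\sN$ altogether, so
Theorem~\ref{thm:values} does not follow from a count of Carmichael numbers.
What we use is that they contain very dense product sets, to which bilinear
estimates apply.

\begin{theorem}\label{thm:product}
Fix $\theta\in(0,1)$ and $\omega>0$. For all large $Y$ there are sets of
integers $\cA\subset[1,Y^\theta]$ and $\cB\subset[1,Y^{1-\theta}]$ with
$$
\#\cA\ge Y^{\theta-\omega},\qquad\#\cB\ge Y^{1-\theta-\omega},
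$$
such that the products $k\ell$ with $k\in\cA$, $\ell\in\cB$ are distinct
Carmichael numbers.
\end{theorem}

\noindent The proof is in \S\ref{sec:product}. This statement includes the
conjecture of Erd\H os, for which we claim no credit. The underlying
construction is that of~\cite{Erd}. Characters are applied to products of
primes in a related way in~\cite{Lar2}, and smooth shifted primes are combined
with information on $L$-functions in~\cite{Count,Will}. We give a short
complete proof because we need the product structure.

For Theorem~\ref{thm:factors} we also need a mean value theorem for the primes
of $\sN$ in which the moduli may exceed $X^{1-1/c}$. It is established in
\S\ref{sec:bilinear}. For earlier work on these primes in progressions,
see~\cite{Pen,BBBSW,LGG}.

\begin{theorem}\label{thm:BV}
Fix $c>1$ and $\delta>0$ with $8(1-\gamma)+6\delta<1$, where $\gamma=1/c$.
There is a number $\sigma>0$ such that
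$$
\sum_{d\le X^\delta}\ \max_{\gcd(a,d)=1}\
\Biggl|\sum_{\substack{X<p\le2X,~p\in\sN\\p\equiv a\bmod d}}\log p
-\gamma\sum_{\substack{X<p\le2X\\p\equiv a\bmod d}}p^{\gamma-1}\log p\,\Biggr|
\ll X^{\gamma-\sigma}.
$$
\end{theorem}

Theorems~\ref{thm:values}--\ref{thm:product} depend on the main results of two
preprints of OpenAI~\cite{OA1,OA2}, which are stated in
Lemmas~\ref{lem:smooth} and~\ref{lem:zero} and are not reproved here.
Everything else that we use is published. We expect~\eqref{eq:main} and the
conclusion of Theorem~\ref{thm:factors} to hold for every non-integer $c>1$.
We do not prove this, nor do we extend the range in which $\sN$ is known to
contain infinitely many primes.

\section{Notation and preliminaries}

Throughout, we put
$$
\gamma=1/c,\qquad\eta=1-\gamma,\qquad\sL=\log X,\qquad\e(t)=e^{2\pi it},
$$
where $X$ is large. The letters $p$ and $q$ denote primes, $P(m)$ is the
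largest prime factor of $m$, and $m\sim M$ means $M<m\le2M$. The positive
number $\eps$ is sufficiently small in terms of the parameters fixed before
it. Implied constants may depend on all fixed parameters. We recall Korselt's
criterion: a composite $N$ is a Carmichael number if and only if it is
squarefree and $p-1\mid N-1$ for each $p\mid N$.

We begin with the two recent results.

\begin{lemma}\label{lem:smooth}
For fixed $\omega>0$, at least $z^{1-o(1)}$ primes $p\in(2z,5z]$ satisfy
$P(p-1)\le z^\omega$, as $z\to\infty$.
\end{lemma}

\begin{proof}
See~\cite[Theorem~1.2]{OA1}.
\end{proof}

\begin{lemma}\label{lem:zero}
No Dirichlet $L$-function has a zero with real part greater than $\frac78$.
Consequently:
\begin{itemize}
\item[$(i)$] For every nonprincipal character $\chi$ to any modulus $M$, and
all $z\ge2$,
$$
\sum_{n\le z}\Lambda(n)\chi(n)\ll z^{7/8}\log^2(Mz).
$$
\item[$(ii)$] For fixed $\delta<\frac12$ there is a number $\sigma>0$ such that
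$$
\sum_{d\le X^\delta}\biggl|\sum_{\substack{p\sim X\\p\equiv1\bmod d}}\log p
-\frac X{\varphi(d)}\biggr|\ll X^{1-\sigma}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
The first assertion is~\cite[Theorem~1.1]{OA2}. By the functional equation,
the nontrivial zeros for a primitive character have real parts in
$[\frac18,\frac78]$. Thus $(i)$ follows from the explicit
formula~\cite[Chapter~19]{Dav} truncated at height $z$. The same bound holds
for the principal character once the main term $z$ is subtracted.

For $(ii)$, follow the proof of the Bombieri--Vinogradov theorem
in~\cite[Chapter~28]{Dav}. It is shown there that the characters of conductor
greater than $R$ contribute $O((X/R+X^{5/6}+X^{1/2+\delta})\sL^6)$. By $(i)$,
the others contribute $O(RX^{7/8}\sL^3)$. Take $R=X^{1/16}$.
\end{proof}

Membership of $\sN$ is detected as follows.

\begin{lemma}\label{lem:count}
Fix $c\in(1,2)$, and let $z_m\ge0$ be supported on $(X,4X]$. Divide this
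interval into $V\le X$ intervals $\cI_1,\ldots,\cI_V$ of equal length. Then
$$
\sum_{m\in\sN}z_m-\gamma\sum_mz_mm^{\gamma-1}\ll X^{-\eta}
\biggl(\frac1V\sum_mz_m+\sum_{i\le V}\sum_{h\le VX^\eta}
\biggl|\sum_{m\in\cI_i}z_m\,\e(hm^\gamma)\biggr|\biggr).
$$
\end{lemma}

\begin{proof}
Put $J=VX^\eta$. We have $m\in\sN$ if and only if the fractional part of
$-m^\gamma$ is less than $(m+1)^\gamma-m^\gamma$. On $\cI_i$, both this
difference and $\gamma m^{\gamma-1}$ equal $\beta_i+O(1/J)$, where
$\beta_i\ll X^{-\eta}$ is independent of $m$. The indicator function of an arc
of length $\beta$ lies between two trigonometric polynomials of degree at most
$J$ with constant terms $\beta+O(1/J)$ and other coefficients $O(\beta+1/J)$;
see~\cite[Chapter~1]{Mon}. Apply this to arcs of lengths
$\beta_i\pm O(1/J)$, and sum over $i$.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $(\kappa,\lambda)$ be an exponent pair. Suppose that $L/d$ is large, and
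let $\cJ\subset(L,2L]$ be an interval. For real $\xi$, with $T=|\xi|L^\gamma$,
we have
$$
\sum_{\substack{\ell\in\cJ\\\ell\equiv r\bmod d}}\e(\xi\ell^\gamma)
\ll(Td/L)^\kappa(L/d)^\lambda+\frac{L/d}{1+T}.
$$
\end{lemma}

\begin{proof}
This is trivial for $T\le1$. Otherwise write $\ell=dj+r$ with $0\le r<d$, and
apply the definition of an exponent pair~\cite[Chapter~3]{GK} to the function
$|\xi|d^\gamma(j+r/d)^\gamma$.
\end{proof}

\begin{lemma}\label{lem:dls}
Let $(x_i)$, $(y_j)$ be finite real sequences with $|x_i|\le U$ and
$|y_j|\le W$, and let $|\alpha_i|,|\beta_j|\le1$. Then
$$
\biggl|\sum_{i,j}\alpha_i\beta_j\,\e(x_iy_j)\biggr|^2\ll(1+UW)N_1N_2,
$$
where $N_1$ counts the pairs with $|x_i-x_{i'}|\le1/W$, and $N_2$ counts those
with $|y_j-y_{j'}|\le1/U$.
\end{lemma}

\begin{proof}
This is the double large sieve~\cite[Lemma~2.4]{BI}.
\end{proof}

\begin{lemma}\label{lem:RS}
For $\Delta>0$, the inequality
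$|k_1^\gamma+k_2^\gamma-k_3^\gamma-k_4^\gamma|\le\Delta K^\gamma$ has
$O(K^{2+\eps}+\Delta K^{4+\eps})$ solutions in integers $k_i\sim K$.
\end{lemma}

\begin{proof}
See Robert and Sargos~\cite[Theorem~2]{RS}.
\end{proof}

\begin{lemma}\label{lem:dav}
In a finite abelian group $G$ of exponent $m$, any sequence of at least
$m(1+\log\#G)$ elements has a nonempty subsequence whose product is the
identity.
\end{lemma}

\begin{proof}
See~\cite[Theorem~1.1]{AGP}.
\end{proof}

\section{Bilinear sums in arithmetic progressions}
\label{sec:bilinear}

In this section $c\in(1,2)$ is fixed. We estimate the sums
$$
S_d=\sum_{h\sim H}\Biggl|
\sum_{\substack{k\sim K,~\ell\sim L,~k\ell\in\cI\\k\ell\equiv a_d\bmod d}}
\alpha_k\beta_\ell\,\e\bigl(h(k\ell)^\gamma\bigr)\Biggr|,
$$
where $\cI$ is any interval, $\gcd(a_d,d)=1$, $|\alpha_k|,|\beta_\ell|\le1$,
and
$$
KL\asymp X,\qquad\tfrac12\le H\le X^{\eta+\eps}.
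$$
We write $F=HX^\gamma$, so that $F\le X^{1+\eps}$.

We first add a congruence to a spacing lemma of Fouvry and
Iwaniec~\cite[Lemma~1]{FI}.

\begin{lemma}\label{lem:space}
Let $1\le d\le K\ll X$ and $\Delta>0$. The number of quadruples with
$h_1,h_2\sim H$, $k_1,k_2\sim K$ and
$$
k_1\equiv k_2\pmod d,\qquad|h_1k_1^\gamma-h_2k_2^\gamma|\le\Delta HK^\gamma
$$
is $O(HK\sL^2+\Delta H^2K^2/d)$.
\end{lemma}

\begin{proof}
There are $O(HK+\Delta H^2K)$ quadruples with $k_1=k_2$. For the others, write
$k_2=k_1+dj$ with $0<|j|\le K/d$. Then
\begin{equation}\label{eq:close}
1+dj/k_1=(h_1/h_2)^c+O(\Delta).
\end{equation}
Fix $f=\gcd(h_1,h_2)$ and $g=\gcd(j,k_1)$, and put $A=H^2/f^2$,
$B=K^2/(dg^2)$. There are $O(A)$ pairs $(h_1,h_2)$, and the corresponding
numbers $(h_1/h_2)^c$ are $\gg1/A$ apart. There are $O(B)$ pairs $(j,k_1)$,
and the corresponding numbers $dj/k_1$ are $\gg1/B$ apart. Hence the number of
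solutions of~\eqref{eq:close} is
$$
\ll\min\{A(1+\Delta B),B(1+\Delta A)\}\le(AB)^{1/2}+\Delta AB
\le\frac{HK}{fg}+\frac{\Delta H^2K^2}{df^2g^2}.
$$
Summing over $f$ and $g$ gives the result.
\end{proof}

For small $K$ we use the method of Heath-Brown~\cite{HB83}.

\begin{proposition}\label{prop:short}
Fix an exponent pair $(\kappa,\lambda)$ and numbers $\delta\ge0$, $u$, $v$
such that $\eta+\delta<u\le v\le\frac12$ and
\begin{equation}\label{eq:cond}
(2+\kappa)\eta+2\kappa\delta<(1-\lambda)(1-v-\delta).
\end{equation}
If $X^u\ll K\ll X^v$ and $d\le X^\delta$, then $S_d\ll X^{1-2\eps}/d$.
\end{proposition}

\begin{proof}
Let $Q$ be a positive integer with $Q\asymp Kd^{-1}X^{-\eta-6\eps}$; this is
possible because $u>\eta+\delta$. Replace the absolute values in $S_d$ by
unimodular coefficients depending on $h$. Divide $(0,4HK^\gamma]$ into $Q$
equal intervals, and sort the pairs $(h,k)$ according to the interval that
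contains $hk^\gamma$. Cauchy's inequality, applied to the sums over $\ell$ and
over the intervals, gives
\begin{equation}\label{eq:cauchy}
S_d^2\ll LQ\sum_{h_1,h_2,k_1,k_2}\biggl|\sum_\ell\e(\xi\ell^\gamma)\biggr|,
\qquad\xi=h_1k_1^\gamma-h_2k_2^\gamma.
\end{equation}
Here $k_1\equiv k_2\pmod d$ and $|\xi|\le4HK^\gamma/Q$, and $\ell$ runs over
one residue class modulo $d$ in a subinterval of $(L,2L]$.

Put $T=|\xi|L^\gamma$, so that $T\ll F/Q$. Since $Q\ll HK/d$,
Lemma~\ref{lem:space} shows that $O(\sL^2H^2K^2/(dQ))$ quadruples occur
in~\eqref{eq:cauchy}. Since $HK\ll F$, it also shows that $O(\sL^2HKT_0)$ of
them have $T\le T_0$, for any $T_0\ge1$. The sum of $(1+T)^{-1}$ over all the
quadruples is therefore $O(\sL^3HK)$. By Lemma~\ref{lem:pair},
$$
S_d^2\sL^{-3}\ll\frac{QHKL^2}d+\frac{H^2K^2L}d
\Bigl(\frac{Fd}{QL}\Bigr)^\kappa\Bigl(\frac Ld\Bigr)^\lambda.
$$
Dividing by $(X/d)^2$, we obtain
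$$
(dS_d/X)^2\sL^{-3}\ll X^{-5\eps}
+X^{2\eta+2\eps}\bigl(X^{\eta+2\delta+7\eps}\bigr)^\kappa
\bigl(X^{1-v-\delta}\bigr)^{\lambda-1}.
$$
In view of~\eqref{eq:cond}, the right side is $O(X^{-5\eps})$.
\end{proof}

For larger $K$ we average over the modulus. The gain comes from the fact that
two distinct integers are congruent to few moduli.

\begin{proposition}\label{prop:long}
Fix $\delta\ge0$ and $v$ with $3\eta+3\delta<v\le\frac12$. If
$X^v\ll K\ll X^{1/2}$, then
$$
\sum_{d\le X^\delta}S_d\ll X^{1-2\eps}.
$$
\end{proposition}

\begin{proof}
Write $D=X^\delta$, and denote the sum by $S$. By Perron's formula
(see~\cite[\S3.2]{Har}) we may drop the condition $k\ell\in\cI$ at the cost of
a factor $\sL$. Cauchy's inequality then gives
$$
S^2\ll DHL\sum_{d\le D}\ \sum_{\substack{r\bmod d\\\gcd(r,d)=1}}W_{d,r},
$$
where
$$
W_{d,r}=\sum_{\substack{h\sim H,~\ell\sim L\\r\ell\equiv a_d\bmod d}}\
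\sum_{\substack{k_1,k_2\sim K\\k_1\equiv k_2\equiv r\bmod d}}
\alpha_{k_1}\overline{\alpha_{k_2}}\,
\e\bigl(h\ell^\gamma(k_1^\gamma-k_2^\gamma)\bigr).
$$
By Lemma~\ref{lem:dls} we have $W_{d,r}^2\ll FN_{d,r}E_{d,r}$, where $N_{d,r}$
and $E_{d,r}$ count the solutions of
$$
|h_1\ell_1^\gamma-h_2\ell_2^\gamma|\ll HL^\gamma/F
\qquad\text{and}\qquad
|k_1^\gamma-k_2^\gamma-k_3^\gamma+k_4^\gamma|\ll K^\gamma/F,
$$
respectively, with the variables restricted as in $W_{d,r}$.

Since $L\ll X^{1-v}\le X^\gamma$, we have $HL\ll F$, and
Lemma~\ref{lem:space} (with $L$ in place of $K$) yields
$\sum_{d,r}N_{d,r}\ll DHL\sL^2$. If $k_1,\ldots,k_4$ are not all equal, they
are counted in $E_{d,r}$ for only $O(K^\eps)$ pairs $(d,r)$, since $d$ divides
a nonzero difference. The quadruples with equal entries contribute $O(DK)$ in
total, and $D\le K$. Hence, by Lemma~\ref{lem:RS},
$$
F\sum_{d,r}E_{d,r}\ll K^{2\eps}(FK^2+K^4)\ll X^{1+2\eps}K^2.
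$$
Another application of Cauchy's inequality now shows that
$$
S^4\ll(DHL)^3X^{1+3\eps}K^2\ll X^{4+3\eta+3\delta-v+6\eps},
$$
which suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BV}]
The hypothesis implies that $\eta+\delta<\frac16$. Let $a_d$ be a class at
which the maximum is attained. We claim that
\begin{equation}\label{eq:prime}
\sum_{d\le X^\delta}\sum_{h\le X^{\eta+\eps}}
\biggl|\sum_{\substack{m\in\cI\\m\equiv a_d\bmod d}}
\Lambda(m)\,\e(hm^\gamma)\biggr|\ll X^{1-\eps}
\end{equation}
for any interval $\cI\subset(X,2X]$. We use Vaughan's
identity~\cite[Chapter~24]{Dav} with both parameters equal to $X^{1/3}$. After
dyadic splitting, it is enough to show that
$\sum_{d\le X^\delta}S_d\ll X^{1-2\eps}\sL$ in the following two cases.

\underline{\sc Case 1}: $K\ll X^{1/3}$, and $\beta_\ell$ is $1$ or
$\log\ell$. We apply Lemma~\ref{lem:pair} with the pair $(\frac12,\frac12)$,
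together with partial summation. The sum over $\ell$ is $O(X^{1/2+\eps})$, so
the total is $O(X^{5/6+\eta+\delta+2\eps})$. This is acceptable.

\underline{\sc Case 2}: $X^{1/3}\ll K\ll X^{1/2}$. Since $8\eta+6\delta<1$, we
can fix $v<\frac12$ with
$$
3\eta+3\delta<v<1-5\eta-3\delta.
$$
For $K\ge X^v$ we use Proposition~\ref{prop:long}. For $K<X^v$ we use
Proposition~\ref{prop:short} with $\kappa=\lambda=\frac12$ and
$u=\min\{\frac13,v\}$.

This proves~\eqref{eq:prime}. Now apply Lemma~\ref{lem:count} with
$V=\fl{X^{\eps/2}}$, taking $z_m=\Lambda(m)$ if $m\sim X$ and
$m\equiv a_d\pmod d$, and $z_m=0$ otherwise. Summed over $d$, the errors are
$$
\ll X^{-\eta}\bigl(V^{-1}X\sL^2+VX^{1-\eps}\bigr)\ll X^{\gamma-\eps/3}.
$$
The higher powers of primes contribute $O(X^{1/2+\delta})$, which is smaller.
\end{proof}

\section{Product sets of Carmichael numbers}
\label{sec:product}

The next result shows that a dense set of primes has many subsets with product
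$1$ modulo $M$, even when $M$ is almost exponentially larger than the primes.

\begin{proposition}\label{prop:zero}
Fix $\nu\in(0,\frac1{30})$, let $z$ be large, and let $M$ be a natural number
with $\log M\le z^\nu$. Let $\cP$ be a set of at least $z^{1-\nu}$ primes in
$(2z,5z]$, none of which divides $M$. If $z^{7\nu}\le t\le z^{8\nu}$, then at
least $z^{(1-10\nu)t}$ products $k$ of distinct primes from $\cP$ satisfy
$$
k\equiv1\pmod M,\qquad1<k\le z^{(1+2\nu)t}.
$$
\end{proposition}

\begin{proof}
For a character $\chi$ modulo $M$, put
$$
\|\chi\|=\biggl(\frac1{\#\cP}\sum_{p\in\cP}|\chi(p)-1|^2\biggr)^{1/2},
$$
and note that $\|\chi\chi'\|\le\|\chi\|+\|\chi'\|$. Let
$R=\lceil z^{2\nu}\rceil$, and let $\Gamma$ be the group generated by the
characters with $\|\chi\|\le1/R$.

We first show that $\#\Gamma<R$. The set of products of at most $j$ generators
grows strictly with $j$ until it equals $\Gamma$. So if $\#\Gamma\ge R$, there
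are distinct characters $\chi_1,\ldots,\chi_R$ with $\|\chi_i\|\le1$, that is,
with $\operatorname{Re}\sum_{p\in\cP}\chi_i(p)\ge\frac12\#\cP$. Summing over
$i$, and using Cauchy's inequality and Lemma~\ref{lem:zero}$\,(i)$, we find
that
$$
\tfrac14R^2\,\#\cP\le\sum_{n\le5z}\Lambda(n)
\biggl|\sum_{i\le R}\chi_i(n)\biggr|^2\ll Rz+R^2z^{7/8+2\nu}.
$$
This gives $z^{1-\nu}\ll z^{1-2\nu}+z^{7/8+2\nu}$, which is false for large
$z$.

Now form a random set $\cT\subset\cP$ by including each prime independently
with probability $\rho=t/\#\cP\le z^{9\nu-1}$. Let $k$ be the product of the
members of $\cT$. Since
$$
|1-\rho+\rho\chi(p)|^2=1-\rho(1-\rho)|\chi(p)-1|^2,
$$
every $\chi\notin\Gamma$ satisfies
\begin{equation}\label{eq:minor}
|\mathbb E\,\chi(k)|\le\exp\bigl(-\tfrac14t\|\chi\|^2\bigr)
\le\exp\bigl(-\tfrac15z^{3\nu}\bigr).
\end{equation}

Let $G_0$ be the subgroup of $(\Z/M\Z)^*$ on which all characters of $\Gamma$
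are trivial. Its index is less than $R$, so any $R$ primes of $\cP$ have a
nonempty subset with product in $G_0$. For each $\cT$, choose a maximal subset
$\cT'$, possibly empty, with product in $G_0$. Then
$\#(\cT\setminus\cT')<R$. The outcome $\cT'$ is at least as likely as $\cT$,
and it arises from at most $(5z)^R$ sets $\cT$. Therefore
$\mathbb P(k\in G_0)\ge(5z)^{-R}$. By orthogonality and~\eqref{eq:minor},
$$
\mathbb P(k\equiv1\bmod M)\ge\frac{\#\Gamma}{\varphi(M)}\,\mathbb P(k\in G_0)
-\exp\bigl(-\tfrac15z^{3\nu}\bigr)\ge2\exp(-z^{3\nu}),
$$
because $M(5z)^R=\exp(O(z^{2\nu}\log z))$.

By Chernoff's inequality, the probability that $|\#\cT-t|>\nu t$ is at most
$2\exp(-\nu^2t/3)\le\exp(-z^{3\nu})$. Thus, with probability at least
$\exp(-z^{3\nu})$, we have both $k\equiv1\pmod M$ and $|\#\cT-t|\le\nu t$.
Each such outcome has probability at most $\rho^{(1-\nu)t}$, so their number
is at least
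$$
\exp(-z^{3\nu})\,z^{(1-9\nu)(1-\nu)t}\ge z^{(1-10\nu)t}.
$$
For each of them, $1<k\le(5z)^{(1+\nu)t}\le z^{(1+2\nu)t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $\nu=\min\{\frac\omega{12},\frac1{31}\}$, and define $z$ by
$z^{8\nu}=\log Y$. By Lemma~\ref{lem:smooth}, there are disjoint sets
$\cP_1,\cP_2$, each consisting of at least $z^{1-\nu}$ primes $p\in(2z,5z]$
with $P(p-1)\le z^{\nu/2}$. Let $M$ be the least common multiple of the
numbers $p-1$ with $p\in\cP_1\cup\cP_2$. None of these primes divides $M$, and
$$
\log M\le z^{\nu/2}\log(5z)\le z^\nu.
$$

Apply Proposition~\ref{prop:zero} to $\cP_1$, with $t$ defined by
$z^{(1+2\nu)t}=Y^\theta$. This is admissible since $t\asymp z^{8\nu}/\log z$.
We obtain a set $\cA\subset(1,Y^\theta]$ with at least $Y^{(1-12\nu)\theta}$
elements. Define $\cB$ in the same way, using $\cP_2$ and $Y^{1-\theta}$. The
products $k\ell$ are distinct, squarefree, composite and congruent to $1$
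modulo $M$. By Korselt's criterion they are Carmichael numbers.
\end{proof}

\section{Carmichael values of $\fl{n^c}$}
\label{sec:values}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
By Heath-Brown~\cite[Theorem~2]{HB17} with $k=7$,
$(\frac1{162},\frac{359}{378}+\eps_0)$ is an exponent pair for any small
$\eps_0>0$. The $B$-process turns it into
$$
(\kappa,\lambda)=\bigl(\tfrac{85}{189}+\eps_0,\tfrac{41}{81}\bigr).
$$
As $\eps_0\to0$ we have $(1-\lambda)/(2+\kappa)\to\frac{280}{1389}$, which
exceeds $c-1=\eta/(1-\eta)$. We can therefore fix $\eps_0$ and numbers
$\eta<u<\theta<v<\frac12$ so that~\eqref{eq:cond} holds with $\delta=0$. Fix
$\eps$ as in Proposition~\ref{prop:short}, and let $\omega>0$ be sufficiently
small in terms of all of these.

Take $\cA$ and $\cB$ from Theorem~\ref{thm:product} with $Y=x^c-1$. There are
numbers $K\le Y^\theta$ and $L\le Y^{1-\theta}$ such that
$$
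\#\{k\in\cA:k\sim K\}\ge Y^{\theta-2\omega},\qquad
\#\{\ell\in\cB:\ell\sim L\}\ge Y^{1-\theta-2\omega}.
$$
With $X=KL$ we have $Y^{1-4\omega}\ll X\le Y$ and $X^u\le K\le X^v$. Let $z_m$
be the indicator function of the products $k\ell$ with $k$ and $\ell$ in the
two displayed sets. Lemma~\ref{lem:count} with $V=\fl{X^{\eps/2}}$ and
Proposition~\ref{prop:short} with $d=1$ give
$$
\sum_{m\in\sN}z_m=\gamma\sum_mz_mm^{\gamma-1}+O(X^{\gamma-\eps/2})
\gg Y^{\gamma-4\omega}.
$$
Every $m$ counted on the left is a Carmichael number $\fl{n^c}$ with $n\le x$.
Since $\omega$ is arbitrarily small, the theorem follows.
\end{proof}

For larger $c$ we average over the exponent. In the variable $\log c$,
summation along $\sN$ is a convolution, and so Plancherel's theorem applies.

\begin{proposition}\label{prop:metric}
For each $C>1$ there is a number $\sigma=\sigma(C)>0$ with the following
property. If $\cS$ is any set of integers in $(X,2X]$, then
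$$
\#(\cS\cap\sN)=\sum_{m\in\cS}\bigl((m+1)^\gamma-m^\gamma\bigr)
+O(X^{\gamma-\sigma})
$$
for all $c\in(1,C]$ outside a set of measure $O(X^{-\sigma})$. The implied
constants depend only on $C$.
\end{proposition}

\begin{proof}
Let $g$ be the indicator function of the union of the intervals
$$
[\log\log m,\log\log(m+1))\qquad(m\in\cS).
$$
Then $g(\log c+\log\log y)=1$ exactly when $\fl{y^c}\in\cS$. We have
$\|g\|_2\le1$ and $\widehat g(\xi)\ll X/|\xi|$. For each power of two $N$ with
$\frac12X^{1/C}\le N\le3X$, put
$$
E_N(v)=\sum_{n\sim N}g(v+\log\log n)-\int_N^{2N}g(v+\log\log y)\,dy.
$$
The error term to be estimated is $\sum_NE_N(\log c)$, and only the $O(1)$
values $N\asymp X^\gamma$ contribute to it. Also
$\widehat E_N(\xi)=\widehat g(\xi)D_N(\xi)$, where
$$
D_N(\xi)=\sum_{n\sim N}\e(f(n))-\int_N^{2N}\e(f(y))\,dy,
\qquad f(y)=\xi\log\log y.
$$

We claim that there is a number $\tau=\tau(C)\in(0,\frac13)$ such that
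\begin{equation}\label{eq:mult}
D_N(\xi)\ll N^{1-\tau}\qquad(|\xi|\le X^3).
\end{equation}
Euler's summation formula gives $D_N(\xi)\ll1+|\xi|$, which settles the case
$|\xi|\le N^{1/2}$. Otherwise, put $T=|\xi|/\log N\ge N^{1/3}$. For each fixed
$j\ge1$ we have $|f^{(j)}(y)|\asymp TN^{-j}$ on $[N,2N]$. The integral is
therefore $O(N/T)=O(N^{2/3})$. Choose $j$ so that $\mu=TN^{-j}$ lies in
$[N^{-5/3},N^{-2/3})$; then $2\le j\le3C+2$. With $J=2^{j-1}$, van der
Corput's estimate~\cite[Theorem~5.13]{Tit} bounds the sum by
$$
\ll N\mu^{1/(2J-2)}+N^{1-2/J}\mu^{-1/(2J-2)}\ll N^{1-1/(3J)}.
$$
This proves~\eqref{eq:mult}.

For $|\xi|>X^3$ we use the trivial bound $D_N(\xi)\ll N$. By Plancherel's
theorem,
$$
\int_\R|E_N(v)|^2\,dv\ll N^{2-2\tau}
+N^2\int_{X^3}^\infty\frac{X^2}{\xi^2}\,d\xi\ll N^{2-2\tau}.
$$
Hence $|E_N(v)|\le N^{1-\tau/2}$ outside a set of measure $O(N^{-\tau})$.
Summing over $N$, we obtain the proposition with $\sigma=\tau/(2C)$.
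\end{proof}

\begin{corollary}\label{cor:metric}
Let $0<\omega<\sigma=\sigma(C)$. Suppose that for each large integer $j$ we
are given a number $X_j\ge2^{j/2}$ and a set $\cS_j$ of at least
$X_j^{1-\omega}$ integers in $(X_j,2X_j]$. Then, for all $c\in(1,C]$ outside a
set of Hausdorff dimension at most $2/(2+\sigma)$, we have
\begin{equation}\label{eq:hit}
\#(\cS_j\cap\sN)\ge X_j^{\gamma-2\omega}
\end{equation}
for all large $j$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:metric}, the set of $c$ for which~\eqref{eq:hit}
fails has measure $O(X_j^{-\sigma})$. The left side of~\eqref{eq:hit} changes
only at the points $c=\log m/\log n$ with $2\le m,n\le2X_j+1$, and the right
side is monotonic in $c$. So this set is a union of $O(X_j^2)$ intervals. By
H\"older's inequality, the sum of the $s$th powers of their lengths is
$O(X_j^{2(1-s)-\sigma s})$ for $0<s<1$. These bounds are summable over $j$
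when $s>2/(2+\sigma)$, and the corollary follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Fix $C>1$ and a small $\omega>0$. For large $j$, Theorem~\ref{thm:product}
provides at least $2^{j(1-\omega/2)}$ Carmichael numbers up to $2^j$. Hence
there is a power of two $X_j<2^j$ such that $(X_j,2X_j]$ contains at least
$2^{j(1-\omega)}$ of them; in particular $X_j\ge2^{j(1-\omega)}$. Apply
Corollary~\ref{cor:metric} to these sets. For every non-exceptional $c$ and
all large $j$, the sequence $\sN$ contains at least
$2^{j(1-\omega)(\gamma-2\omega)}$ Carmichael numbers up to $2^j$. Now let
$\omega\to0$ through a sequence. The union of the exceptional sets still has
dimension at most $2/(2+\sigma)$, and~\eqref{eq:main} holds for all other
$c\in(1,C]$.
\end{proof}

\section{Carmichael numbers with prime factors of the form $\fl{n^c}$}
\label{sec:factors}

We follow the construction of~\cite{AGP}, as is done in~\cite{BBBSW}.
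Lemma~\ref{lem:smooth} makes the set of moduli in that construction so dense
that estimates on average are sufficient.

Fix $\delta\in(0,\frac12)$, and then a small $\eps>0$. Put $y=\sL^{1/\eps}$,
and let
$$
\cQ=\big\{q\in(2y,5y]:P(q-1)\le y^{\eps/2}\big\},\qquad M=\prod_{q\in\cQ}q.
$$
By Lemma~\ref{lem:smooth} we have $\#\cQ\ge y^{1-\eps}$. Let $\cD$ be the set
of products of $s=\fl{\delta\sL/\log(5y)}$ distinct primes from $\cQ$. Every
$d\in\cD$ satisfies $X^{\delta-o(1)}\le d\le X^\delta$. Since $s\le y^\eps$
and $2\delta<1$, we also have
\begin{equation}\label{eq:D}
\#\cD\ge(\#\cQ/s)^s\ge y^{(1-2\eps)s}\ge X^{\delta-\eps}.
\end{equation}
Finally, define the set of primes
$$
\cS(X)=\big\{p\sim X:p=dk+1\text{~with~}d\in\cD,~\gcd(k,M)=1\big\}.
$$

\begin{lemma}\label{lem:AGP}
For large $X$, any set of at least $X^{1-\delta+\eps}$ primes from $\cS(X)$
has a subset whose product is a Carmichael number.
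\end{lemma}

\begin{proof}
There are at most $X^{1-\delta+o(1)}$ possible values of $k$, so one of them
occurs for at least $X^{\eps/2}$ of the given primes. The exponent of
$(\Z/M\Z)^*$ is at most $(5y)^{y^{\eps/2}}=X^{o(1)}$, and $\log M\ll y$. By
Lemma~\ref{lem:dav}, some nonempty product $N$ of the primes that share this
value of $k$ is $1$ modulo $M$. It is also $1$ modulo $k$. Hence
$kM\mid N-1$, and so $p-1\mid N-1$ for all $p\mid N$. As $N>M>2X$, the number
$N$ is composite.
\end{proof}

To count the primes in $\cS(X)$, write $\vartheta(d)$ for the sum of $\log p$
over the primes $p\sim X$ with $p\equiv1\pmod d$. Let $\vartheta_c(d)$ be the
same sum restricted to $p\in\sN$.

\begin{lemma}\label{lem:mass}
For large $X$ we have
$$
\sum_{d\in\cD}\biggl(\tfrac14\vartheta(d)-\sum_{q\in\cQ}\vartheta(dq)\biggr)
\ge\tfrac15X^{1-\eps}.
$$
\end{lemma}

\begin{proof}
By the Brun--Titchmarsh theorem,
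$$
\sum_{q\in\cQ}\vartheta(dq)\ll\frac X{\varphi(d)}\sum_{2y<q\le5y}\frac1{q-1}
\ll\frac X{\varphi(d)\log y}.
$$
Hence Lemma~\ref{lem:zero}$\,(ii)$ shows that the sum in question is
$$
\bigl(\tfrac14+o(1)\bigr)X\sum_{d\in\cD}\frac1{\varphi(d)}+O(X^{1-\sigma}),
$$
where $\sigma$ depends only on $\delta$. The last sum is at least $X^{-\eps}$
by~\eqref{eq:D}, and we may assume that $\eps<\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factors}]
For a prime $p\sim X$, put
$$
w(p)=\#\{d\in\cD:d\mid p-1\}-\#\{(d,q)\in\cD\times\cQ:dq\mid p-1\}.
$$
Then $w(p)\le0$ unless $p\in\cS(X)$, and $w(p)\le X^{o(1)}$ by the divisor
bound.

Suppose first that $c<\frac{14}{13}$, so that $\eta<\frac1{14}$. Fix
$\delta'>\delta>\eta$ with $8\eta+6\delta'<1$, and let $\sigma$ be given by
Theorem~\ref{thm:BV} for $\delta'$. Take $\eps$ small in terms of these
numbers. The moduli $d$ and $dq$ are at most $X^{\delta'}$, and each modulus
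occurs $O(\sL)$ times. For $p\sim X$ we have
$\frac14X^{-\eta}\le\gamma p^{\gamma-1}\le X^{-\eta}$. Thus
Theorem~\ref{thm:BV} and Lemma~\ref{lem:mass} give
\begin{align*}
\sum_{\substack{p\sim X\\p\in\sN}}w(p)\log p
&=\sum_{d\in\cD}\biggl(\vartheta_c(d)-\sum_{q\in\cQ}\vartheta_c(dq)\biggr)\\
&\ge\tfrac15X^{\gamma-\eps}+O(X^{\gamma-\sigma}\sL)\gg X^{\gamma-\eps}.
\end{align*}
It follows that $\#(\cS(X)\cap\sN)\ge X^{\gamma-2\eps}\ge X^{1-\delta+\eps}$.
For every large $X$, Lemma~\ref{lem:AGP} now produces a Carmichael number
whose prime factors all lie in $\sN\cap(X,2X]$. This proves the first
assertion.

Next, let $\delta\in(0,\frac12)$ be arbitrary. Lemma~\ref{lem:mass} shows that
$\sum_{p\sim X}w(p)\log p\gg X^{1-\eps}$, whence $\#\cS(X)\ge X^{1-2\eps}$.
Apply Corollary~\ref{cor:metric} with $C=2$, $X_j=2^j$ and $\omega=2\eps$. For
almost every $c\in(1,2)$ we obtain
$$
\#(\cS(X_j)\cap\sN)\ge X_j^{\gamma-4\eps}
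$$
for all large $j$, and Lemma~\ref{lem:AGP} applies if $\eta\le\delta-5\eps$.
Since $\eta<\frac12$ for $c<2$, we complete the proof by letting
$\delta\to\frac12$ and $\eps\to0$ through a sequence.
\end{proof}

\end{document}
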